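\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\bt}{\mathbf t}
\def\PItwo{P$_{\mbox{\rm\tiny I}}^2$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility of the Malgrange divisor]
{On the irreducibility of the Malgrange divisor in the first Painlev\'e hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tau function of every solution to every higher equation of the first Painlev\'e hierarchy is an irreducible entire function, with exactly one exception, which occurs for the equation of order six. We also find the irreducible components of all the loci where poles collide. For equation \PItwo\ coupled to KdV it follows that all poles of a solution are branches of one analytic function, and that this function always has infinitely many branch points. In particular, the non-collision conjecture of Dubrovin and Kapaev is false for complex time. We enumerate all pole collisions of their special solution.
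\end{abstract}
\maketitle

\section{Introduction}

The poles of a solution to an isomonodromic system fill a hypersurface in the space of deformation parameters. This hypersurface, the Malgrange divisor, is the zero set of the tau function. It plays the part that the theta divisor plays for finite-gap solutions. The theta divisor of a Jacobian is irreducible. For the Malgrange divisor the results known to us are local or asymptotic, and they do not tell whether different poles of one solution are related to each other. In this paper we decide this question for the whole first Painlev\'e hierarchy.

The first case in which it arises is equation \PItwo\ together with the Korteweg--de Vries equation,
\begin{equation}\label{pi2}
u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0,\qquad
u_t+uu_x+\tfrac1{12}u_{xxx}=0 .
\end{equation}
A pole $x=a(t)$ of $u$ obeys the equation
\begin{equation}\label{pole}
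a''''+120(a')^3a''-120ta'a''-\tfrac{200}{3}(a')^2-\tfrac{40}{3}aa''+\tfrac{200}{9}t=0,
\end{equation}
found by Shimomura \cite{Sh1}. Dubrovin and Kapaev \cite{DK} showed that \eqref{pole} is itself an isomonodromy equation, although its solutions may have movable branch points $a=a_0-(t-b)^{1/3}+\cdots$. At such a point three poles of $u$ collide. A second example of this kind is given in \cite{IKS}.

One solution of \eqref{pi2} is of special interest. It is real and smooth for real $x$ and $t$ \cite{CV}, and it is the profile proposed in \cite{D} for the onset of dispersive shock waves. Dubrovin and Kapaev computed its poles for $t\to+\infty$ and found no collisions there. They conjectured that its poles never merge, so that the corresponding solutions of \eqref{pole} have no branch points. They also asked which solutions of \eqref{pi2}, and of other isomonodromic systems, have unbranched poles.

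\subsection{The hierarchy and its tau functions}

Fix $g\ge1$, put $n=2g+3$, and let
\begin{equation}\label{theta}
\theta(\lambda)=\lambda^{n/2}+\sum_{j=0}^{g-1}t_{2j+1}\lambda^{j+1/2},\qquad
\bt=(t_1,t_3,\dots,t_{2g-1})\in\C^g,\quad x=t_1 .
\end{equation}
The $g$-th equation of the hierarchy is an ODE of order $2g$ in $x$, compatible with the KdV flows in the other times. It describes the deformations, with constant Stokes multipliers, of a $2\times2$ polynomial linear system with exponents $\pm\theta$; see \cite{JMU,Mo,Sh2}. For $g=2$ a rescaling of the variables gives \eqref{pi2}.

Following Sibuya \cite{Si}, we record the Stokes data as a cyclic sequence
\[
w=(w_j)_{j\in\Z/n},\qquad w_j\in\PP,\qquad w_j\ne w_{j+1},
\]
taken up to M\"obius transformations. Here $w_j$ is the limit, along the ray $\arg\lambda=2\pi j/n$, of the ratio of the first components of two solutions. The Stokes multiplier $s_j$ vanishes exactly when $w_{j-1}=w_{j+1}$. We call the distinct values among the $w_j$ \emph{colours}. Since $n$ is odd, there are at least three.

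The sequences $w$ correspond bijectively to the solutions $u=\partial_x^2\log\tau$ of the hierarchy, where $\tau$ is entire on $\C^g$. At each point, $\tau$ vanishes in $x$ to an order $l(l+1)/2$ with $0\le l\le g$. Let $\Theta_k$ be the set where $l=g-k$. The Malgrange divisor is
\[
\Theta=\{\tau=0\}=\Theta_{g-1}\cup\Theta_{g-2}\cup\dots\cup\Theta_0 .
\]
The strata with $k\le g-2$ are the loci where $3,6,10,\dots$ poles collide.

\subsection{Poles and coverings of the sphere}

Nevanlinna \cite{N} and Elfving \cite{El} described the meromorphic functions with rational Schwarzian derivative as branched coverings of the sphere. Sibuya \cite{Si} deduced that all Stokes data are realized by polynomial potentials. Masoero \cite{Mas} used this theory to label the poles of solutions to the first Painlev\'e equation, the case $g=1$, where $\Theta$ is discrete. The existence of pole collisions for $g\ge2$ comes from the same source. Our main subject is the way in which the poles are connected.

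The closest result we know is the theorem of Eremenko and Gabrielov \cite{EG}, conjectured by Bender and Wu, that the eigenvalues of given parity of the quartic oscillator are branches of one function. They move the asymptotic values of a covering without critical points. Here the asymptotic values are fixed and critical points move. We therefore need an analogue, for coverings of infinite degree, of the theorem of L\"uroth, Clebsch and Hurwitz on the connectedness of spaces of branched coverings. For finite degree it is known that factorizations give additional components; cf.\ \cite{GK}. We borrow the surgeries of grafting, bubbling and moving a branch point from the theory of projective structures \cite{CDF,GM}. Flips of coloured triangulations, which also enter the proof, were studied in \cite{GP}.

\subsection{Main results and plan of the paper}

We call an entire function irreducible if its divisor is reduced and irreducible.

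\begin{thm}\label{main}
Let $g\ge2$. The tau function of every solution is irreducible, unless $g=3$ and $w=(a,b,c,a,b,c,a,b,c)$. For this single solution
\[
\tau=\bigl(t_1-\tfrac16t_5^2\bigr)\,\tilde\tau,
\]
where $\tilde\tau$ is irreducible and the two factors have no common zero.
\end{thm}

This is a case of the following description of all strata.

\begin{thm}\label{strata}
For every $w$ and $0\le k\le g$, the set $\Theta_k$ is non-empty and has pure dimension $k$. The set $\Theta_0$ is infinite and discrete. For $k\ge1$ the set $\Theta_k$ is irreducible, unless $d=k+1$ divides $n$ and $w_{j+n/d}=w_j$ for all $j$.

In that case $\Theta_k$ consists of one principal component and of algebraic components isomorphic to $\C^k$. There is one algebraic component if $n/d=3$. If $n/d>3$, there is one for each point of the set $\Theta_0$ attached to the data $(w_0,\dots,w_{n/d-1})$.
\end{thm}

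The points of $\Theta_0$ are listed in Proposition~\ref{F0}. The two theorems answer the question of Dubrovin and Kapaev for the hierarchy. Among all solutions with $g\ge2$, the only pole whose analytic continuation never meets another pole is $x=t_5^2/6$.

\begin{cor}\label{cor}
All poles of a solution to \eqref{pi2} are analytic continuations of one another. The complete analytic continuation of any solution to \eqref{pole} has infinitely many branch points of third order.

For the special solution of \eqref{pi2}, the triple collisions $(x,t)\in\C^2$ are in bijection with two copies of $\Z_{\ge0}^4$. Hence the conjecture of \cite{DK} is false for complex $t$.
\end{cor}

We do not decide whether some of these collisions have real $t$.

In Section~2 we identify $\Theta_k$ with a space of meromorphic functions with $k$ critical points. In Section~3 we show how to create and remove a critical point. In Section~4 we prove that the creation of one critical point connects all functions without critical points. In Section~5 we show that a function from which no critical point can be removed factors through a polynomial. The main results are proved in Section~6, and Section~7 lists some open problems.

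\section{Strata of the divisor as spaces of meromorphic functions}

\subsection{The Riemann--Hilbert problem}

We may assume that all $w_j$ are finite. A \emph{row} at $\bt$ is a pair $\varphi=(\varphi_1,\varphi_2)$ of entire functions of $\lambda$ such that, for some $N$ and all $j$,
\[
\varphi_1-w_j\varphi_2=O\bigl(\lambda^Ne^{-(-1)^j\theta}\bigr),\qquad
\lambda\to\infty,\quad |\arg\lambda-2\pi j/n|\le2\pi/n .
\]
The row has \emph{order} $\nu$ if these functions are asymptotic to $c_j\lambda^\nu e^{-(-1)^j\theta}$ with $c_j\neq0$. Rows are the vector solutions of the usual Riemann--Hilbert problem, with arbitrary power growth at infinity. We use two standard facts about them.

\smallskip
(F1) \emph{The rows at $\bt$ form a free $\C[\lambda]$-module with a basis $\varphi^-,\varphi^+$ of orders $-(2l+1)/4$ and $(2l+1)/4$, for some integer $l=l(\bt)\ge0$. Their asymptotic formulas can be differentiated.}

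\smallskip
(F2) \emph{The function $\tau$ is entire, and its order of vanishing in $x$ at $\bt$ equals $l(l+1)/2$.}

\smallskip
The first is Birkhoff factorization; cf.\ \cite{Mal}. For the holomorphy of $\tau$ and its zero set see \cite{Miw,Mal,Pal}, and \cite{Mo,Sh2} for the present hierarchy. The asymptotic series of the rows form a point of the Sato Grassmannian in the stratum of the partition $(l,l-1,\dots,1)$, so the order of vanishing is given by \cite[Proposition~8.6]{SW}.

By (F2), each $\Theta_k$ is a locally closed analytic set. For $g=2$, the values $l=0,1,2$ correspond to the three Riemann--Hilbert problems of \cite{DK}.

\subsection{Marked surfaces}

Consider a simply connected Riemann surface $S$ with a holomorphic map $f\colon S\to\PP$ which is a covering outside a finite subset of $\PP$. Over a small disc centred at a point of this subset, each component of the preimage is either mapped properly, or is a universal covering of the punctured disc. In the second case we call it a \emph{tract}.

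Let $\F_k=\F_k(w)$ be the set of isomorphism classes of such surfaces having $k$ critical points, counted with multiplicity, and $n$ tracts. The tracts are numbered counterclockwise, and the $j$-th lies over $w_j$. We recall the theorem of Nevanlinna and Elfving \cite{N,El}, which holds for odd and even $n\ge3$.

\smallskip
(F3) \emph{Such a surface is conformally $\C$, and the Schwarzian derivative $\{f,\lambda\}$ is a rational function of exact order $\lambda^{n-2}$ at infinity. Conversely, a meromorphic function with such a Schwarzian defines a surface with $n$ tracts and finitely many critical points. Consecutive tracts are separated by a logarithmic end, where the surface agrees with the universal covering of $\PP\setminus\{w_j,w_{j+1}\}$. All but finitely many sheets lie in these ends.}

\smallskip
For $n=2g+3$ there is a unique affine coordinate $\lambda$ in which the $j$-th tract lies along $\arg\lambda=2\pi j/n$ and
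\begin{equation}\label{schw}
\{f,\lambda\}=-2\theta'(\lambda)^2+O(\lambda^{g-1})
\end{equation}
for some $\theta$ of the form \eqref{theta}. The coefficients of $\lambda^{2g-1},\dots,\lambda^g$ determine $\bt=\bt(f)$ successively. We always use this coordinate.

\begin{prop}\label{dict}
We have $l(\bt)\le g$ for all $\bt$. For $0\le k\le g$ the map $f\mapsto\bt(f)$ is a bijection of $\F_k$ onto $\Theta_k$.
\end{prop}

\begin{proof}
Given $\bt$, take $\varphi=\varphi^-$ and $f=\varphi_1/\varphi_2$. The row $\varphi$ has the least possible order, so $\varphi_1$ and $\varphi_2$ have no common zero. Hence the critical points of $f$ are the zeros of $R=\varphi_1'\varphi_2-\varphi_1\varphi_2'$.

Compute $R$ from the two functions $\varphi_1-w_j\varphi_2$ and $\varphi_1-w_{j+1}\varphi_2$. In every direction it is asymptotic to a non-zero multiple of $\lambda^{-(2l+1)/2}\theta'$, that is, of $\lambda^{g-l}$. Thus $R$ is a polynomial of degree $k=g-l\ge0$. The same asymptotics give \eqref{schw} and show that $f\to w_j$ along the $j$-th ray. So $f\in\F_k$ and $\bt(f)=\bt$.

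Conversely, let $f\in\F_k$ with $k\le g$, and let $R$ be the monic polynomial whose zeros are the critical points of $f$. Then
\[
\varphi=(R/f')^{1/2}(f,1)
\]
is a pair of entire functions without common zeros. The components of $R^{-1/2}\varphi$ solve $y''+\frac12\{f,\lambda\}y=0$. By \eqref{schw}, the solution that decays along the $j$-th ray is asymptotic to a multiple of $\lambda^{-(2g+1)/4}e^{-(-1)^j\theta}$ for $|\arg\lambda-2\pi j/n|<3\pi/n$.

Therefore $\varphi$ is a row at $\bt(f)$ of order $(2k-2g-1)/4<0$. By (F1) it is a polynomial multiple of $\varphi^-$. The polynomial is constant, because $\varphi$ has no zeros. Hence $l=g-k$, and the two constructions are mutually inverse.
\end{proof}

\subsection{Deformations}

The set $\F_k$ carries the usual complex structure of a Hurwitz space. Near a critical point of local degree $d$, write $f=\zeta^d$ in suitable local coordinates and replace it by
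\[
\zeta^d+\chi(\zeta)(a_2\zeta^{d-2}+\dots+a_d),
\]
where $\chi$ is a cut-off function equal to $1$ near $0$. Doing this at all critical points involves $k$ small parameters $a$.

The new map is holomorphic for a Beltrami coefficient that has compact support and is holomorphic in $a$. By \cite{AB}, the uniformizing map $h_a(\lambda)=\lambda+O(1/\lambda)$ is holomorphic in $a$. Near infinity the new function is $f\circ h_a^{-1}$, so $\bt$ is holomorphic in $a$ as well.

With these charts $\F_k$ is a complex manifold of dimension $k$, and $\bt\colon\F_k\to\C^g$ is holomorphic. The manifold has a countable base, since only countably many surfaces have prescribed critical values. We call $f$ \emph{generic} if its critical points are simple and its critical values are distinct from each other and from the colours. Generic functions are dense.

Our task is to find the connected components of $\F_k$.

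\section{Creation and absorption of a critical point}

Let $\gamma,\gamma'$ be two arcs, on one surface or on two, that are mapped bijectively onto the same simple arc of the sphere. We assume that they are disjoint and free of critical points, except that they may start at a common simple critical point. An end of an arc may lie at a tract. To \emph{cross} $\gamma$ and $\gamma'$ means to slit along both arcs and to glue the left bank of each to the right bank of the other.

Two regular end points are fused by this operation into a simple critical point. A common critical initial point is resolved into two regular points. If we vary the length of the slits, or move their tip, the result changes only near the new critical point. It therefore traces a path in the space of surfaces.

A \emph{ray} in the $j$-th tract is a lift of a short radial segment issuing from $w_j$. For $S\in\F_k$ we define three operations.
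\begin{itemize}
\item $A_j(S)\in\F_{k+1}$ is obtained by crossing two rays of the $j$-th tract that differ by one full turn. The sector between them closes up to a disc with a regular point over $w_j$.
\item $B_j(S)\in\F_{k+1}$ is obtained by crossing a ray of the $j$-th tract with its image on a separate copy of the sphere.
\item Let $\gamma$ join two tracts, avoid the critical points, and be mapped bijectively onto a simple arc with distinct ends. \emph{Grafting} along $\gamma$ means crossing $\gamma$ with its image on a separate copy of the sphere. The result lies in $\F_k$.
\end{itemize}
The ray can be rotated and shortened continuously, so the components containing $A_j(S)$ and $B_j(S)$ do not depend on it. We write $M\sim M'$ if two surfaces lie in one component.

An \emph{absorbing pair} consists of two arcs as above which start at a simple critical point, and of which one ends at a tract and the other at a regular point.

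\begin{lem}\label{absorb}
Suppose that $M\in\F_{k+1}$ has an absorbing pair ending at the $j$-th tract. Crossing this pair gives a surface $S\in\F_k$, and $M\sim A_j(S)$.
\end{lem}

\begin{proof}
Crossing longer and longer initial parts of the arcs moves the critical point and gives a path in $\F_{k+1}$. We may assume that the arcs are radial near their ends. Stop when the critical value is close to $w_j$, and call the surface $M'$.

Crossing the remaining parts inserts the slit disc around the regular end point into the tract. The result is again a tract, so we obtain a surface $S\in\F_k$. The two new seams are rays that differ by one full turn. Crossing them restores $M'$, so $M'=A_j(S)$.
\end{proof}

\begin{lem}\label{emit}
Let $n$ be odd and $S\in\F_k$. All surfaces $A_j(S)$ and $B_j(S)$ lie in one component $e(S)$ of $\F_{k+1}$. This component depends only on the component of $S$, and it does not change when $S$ is grafted.
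\end{lem}

\begin{proof}
Let $S'$ be the grafting of $S$ along an arc $\gamma$ from the $i$-th tract to the $j$-th. Perform the crossing along an initial part of $\gamma$ only. The result lies in the component of $B_i(S)$. The rest of $\gamma$ and the rest of its image on the attached sphere form an absorbing pair. Lemma~\ref{absorb} gives
\begin{equation}\label{BA}
B_i(S)\sim A_j(S').
\end{equation}

Far out in the logarithmic end between the tracts $j$ and $j+1$, take an arc joining these tracts. Grafting along it inserts one sheet into an infinite sequence of identical sheets, so $S'\cong S$. Applying \eqref{BA} with both orientations of the arc, we obtain
\[
A_j(S)\sim B_{j+1}(S)\sim A_{j+2}(S).
\]
Since $n$ is odd, this proves the first claim. Invariance under grafting now follows from \eqref{BA}. Finally, $e$ is locally constant, because the deformations of Section~2.3 take place away from the rays.
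\end{proof}

\section{Functions without critical points}

\subsection{Weighted dissections}

In this subsection $n\ge3$ may have either parity, and $w$ has at least three colours. We recall Nevanlinna's classification \cite{N} in a convenient form. Fix an oriented Jordan curve $J$ through the colours. It bounds two discs, which we call hemispheres.

The preimage of $J$ cuts a surface $S\in\F_0$ into \emph{tiles}, each mapped homeomorphically onto a hemisphere. A boundary point of a tile that lies over a colour is either a regular point or a tract. In the second case we call it a \emph{vertex}. The vertices divide the boundary into \emph{sides}. Every tile has at least two vertices, since otherwise $S$ would consist of two tiles.

Each side separates $S$, so the adjacency graph of the tiles is a tree. Tiles with two vertices will be called \emph{digons}. The logarithmic ends are infinite chains of digons. The finitely many remaining tiles are thus the cells of a dissection of an $n$-gon by non-crossing diagonals. The vertices of the $n$-gon are the tracts, and the $j$-th has colour $w_j$. The \emph{weight} of a diagonal is the number of digons between the two cells adjacent to it.

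The colours at the vertices of a cell are distinct. They follow each other along $J$ in the positive or the negative direction, according to the hemisphere covered by the cell. Adjacent tiles cover different hemispheres, and this fixes the parity of each weight. Conversely, such data prescribe a gluing of hemispheres, and so a surface in $\F_0$. We have obtained the following.

\begin{prop}\label{F0}
The set $\F_0(w)$ is in bijection with the weighted dissections of the $n$-gon with these two properties.
\begin{enumerate}
\item The colours of each cell are distinct and cyclically ordered along $J$, in one of the two directions.
\item The weight of a diagonal is a non-negative integer. It is odd if the two adjacent cells have the same direction, and even otherwise.
\end{enumerate}
\end{prop}

A triangulation is \emph{proper} if each triangle has three distinct colours. Proper triangulations satisfy (1), and every dissection satisfying (1) is refined by a proper triangulation.

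\subsection{Two moves}

We use two moves on proper triangulations.
\begin{itemize}
\item A \emph{flip} replaces the diagonal of a quadrilateral with four distinct colours by the other diagonal.
\item A \emph{zigzag} acts on a hexagon whose vertices $1,\dots,6$, in either cyclic order, have colours $c,a,c,b,a,b$. It exchanges the triangles $234,241,451,561$ with the triangles $345,356,362,612$.
\end{itemize}

\begin{lem}\label{moves}
Let $n$ be odd and let $T$ be a proper triangulation. All surfaces $S\in\F_0$ whose dissection is refined by $T$ have the same component $e(S)$. This component $e(T)$ is preserved by flips and zigzags.
\end{lem}

\begin{proof}
Grafting along a side of a tile inserts two digons, and so raises a weight by $2$. Grafting along a chord joining two non-adjacent vertices of a cell splits the cell in two, with one digon between the parts. The first claim follows from Lemma~\ref{emit}.

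\emph{Flips.} Let the quadrilateral be $jpqr$, with diagonal $jq$. If its colours are cyclically ordered along $J$, both triangulations refine a dissection that has this quadrilateral as a cell, and we are done.

Otherwise $w_p$ and $w_r$ lie on the same arc of $J$ between $w_j$ and $w_q$. By symmetry we may assume that the order along this arc is $w_j,w_p,w_r,w_q$. The diagonal $jq$ can be given weight $0$. The tiles $jpq$ and $jqr$ then cover different hemispheres and share a side.

Graft along an arc from $p$ to $r$ that crosses this side once. The arc cuts each of the two tiles into a part containing $j$ and a part containing $q$. Each part is completed to a tile by the complementary part of a hemisphere of the inserted sphere, and that sphere has vertices at $w_p$ and $w_r$. The parts of $jpq$ become the triangle $jpr$ and a digon $pq$. The parts of $jqr$ become a digon $jr$ and the triangle $pqr$. This is the flipped triangulation.

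\emph{Zigzags.} Let $T$ contain the triangles $234,241,451,561$, and let $T'$ be the result of the move. Remove from $T$ the quadrilateral formed by $241$ and $451$. Close up each of the two remaining pieces by identifying its two edges on the quadrilateral, so that the vertices $2$ and $5$ become one vertex $*$ of colour $a$. We obtain two properly triangulated polygons. The first contains the triangle $*34$ and the second contains $*61$. The same two polygons arise from $T'$ by removing $356$ and $362$.

Let $S_1$ and $S_2$ be surfaces with these triangulations and with all weights at least $2$. In each of them, list the sides that end at the tract $*$, in the same sense of rotation.
\begin{itemize}
\item In $S_1$ they are $E_i$, $i\in\Z$, with the tile $*34$ between $E_0$ and $E_1$. The sides $E_{-2},E_{-1},E_0$ go to the tract $3$, and $E_1$ goes to the tract $4$.
\item In $S_2$ they are $F_i$, $i\in\Z$, with the tile $*61$ between $F_0$ and $F_1$. The side $F_0$ goes to the tract $6$, and $F_1,F_2,F_3$ go to the tract $1$.
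\end{itemize}
The images of consecutive sides leave $a$ along $J$ in opposite directions. The images of $E_1$ and $F_0$ leave in the direction in which $b$ comes before $c$. Hence so do those of $E_{-1}$ and $F_2$.

Cross short initial parts of $E_1$ and $F_2$. This joins $S_1$ and $S_2$ into a simply connected surface $M$ with one critical point, and the two tracts $*$ recombine into the tracts $2$ and $5$. Rotating both slits through one full turn deforms $M$ into the surface $M'$ obtained in the same way from $E_{-1}$ and $F_0$.

In $M$, follow $E_1$ and $F_2$ until their image reaches $b$. The first ends at the tract $4$. The second is at a regular point, since $F_2$ continues to $c$. So they form an absorbing pair. Crossing it leaves all tiles intact, except that this regular point becomes the vertex $4$. The two digons adjacent to $F_2$ become the triangles $241$ and $451$, and the resulting triangulation is $T$. By Lemma~\ref{absorb}, $M\in e(T)$.

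In $M'$, the side $F_0$ reaches $b$ at the tract $6$, while $E_{-1}$ passes over $b$ at a regular point. The two digons adjacent to $E_{-1}$ become the triangles $362$ and $356$, and the resulting triangulation is $T'$. So $M'\in e(T')$. Since $M\sim M'$, we have $e(T)=e(T')$.
\end{proof}

\subsection{Connectedness of the set of proper triangulations}

Write $(abc)^r$ for the cyclic sequence in which three distinct colours are repeated $r$ times in the same order.

\begin{lem}\label{conn}
Let $w$ have any length $n\ge3$ and at least three colours. Then a proper triangulation exists. If $w\ne(abc)^2$, any two proper triangulations are connected by flips and zigzags.
\end{lem}

\begin{proof}
Let $w\setminus j$ be the sequence with the vertex $j$ deleted. Call $j$
\begin{itemize}
\item \emph{removable} if $w_{j-1}\ne w_{j+1}$ and $w\setminus j$ has at least three colours;
\item \emph{obstructed} if $w_{j-2}=w_{j+1}$ and $w_{j-1}=w_{j+2}$;
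\item an \emph{ear} of a triangulation if no diagonal ends at $j$.
\end{itemize}

\emph{Step 1. If $j$ is removable and not obstructed, every proper triangulation can be moved to one with an ear at $j$.}

Let $p_0=j+1,p_1,\dots,p_s=j-1$ be the neighbours of $j$ in the triangulation, and suppose that $s\ge2$. We show how to decrease $s$. If $p_{i-1}$ and $p_{i+1}$ have different colours for some $i$, flip $jp_i$.

Otherwise the colours of the $p_i$ alternate. Then $s$ is odd, since $w_{j-1}\neq w_{j+1}$. Some edge $p_ip_{i+1}$ is a diagonal, since $w\setminus j$ has three colours. If $s=3$ and $p_1p_2$ were the only such edge, $j$ would be obstructed. So we can choose the diagonal with $i+3\le s$ or with $i\ge2$. After reversing the order if necessary, $i+3\le s$.

Let $z$ be the third vertex of the triangle beyond $p_ip_{i+1}$. If $z$ has the colour of $j$, a zigzag in the hexagon $j,p_i,z,p_{i+1},p_{i+2},p_{i+3}$ decreases $s$ by $2$. If not, flip $p_ip_{i+1}$, then $jp_{i+1}$, then $jp_{i+2}$. All three flips are allowed, and together they decrease $s$ by $1$.

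\emph{Step 2. If $n\ge4$ and $w$ is not of the form $(abc)^r$, there is a removable unobstructed vertex $j$ with $w\setminus j\ne(abc)^2$.}

Suppose first that there are at least four colours. Vertices with differently coloured neighbours exist, and all of them are removable. If such a vertex $j$ is obstructed, then $j+1$ also has differently coloured neighbours. So if all of them were obstructed, $w$ would have period $3$. Hence a removable unobstructed $j$ exists. If $w\setminus j=(abc)^2$, then $w=(a,b,c,a,b,c,d)$ with a fourth colour $d$, and we take the first vertex instead.

Suppose now that there are three colours. Mark each side of the polygon by $+$ or $-$, according as the colour advances or retreats in the cyclic order $a,b,c$. The signs alternate exactly when only two colours occur. A vertex has differently coloured neighbours exactly when its two sides have equal signs. Deleting it replaces $++$ by $-$, or $--$ by $+$. Such a vertex is obstructed exactly when the four nearest sides have equal signs.

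Our signs neither alternate nor are all equal. So, up to a change of all signs, there is a block $-++$. The vertex between the two plus signs is not obstructed. It is removable, since the new sequence contains $--$. The new sequence is $(abc)^2$ only if the signs of $w$ are $-----++$. In that case we use the block $+--$ instead.

\emph{Step 3.} We argue by induction on $n$, the case $n=3$ being trivial. For $n\ge4$ a removable vertex exists: either Step~2 applies, or $w=(abc)^r$ and every vertex is removable. This gives the existence of a proper triangulation.

If $w$ is not of the form $(abc)^r$, take $j$ from Step~2. By Step~1 both given triangulations can be moved to have an ear at $j$. They are then connected by the inductive hypothesis for $w\setminus j$.

Finally let $w=(abc)^r$ with $r\ge3$. Every triangulation has an ear. For each $j$, the triangulations with an ear at $j$ are connected to each other, by the inductive hypothesis for $w\setminus j$. If $i$ and $j$ are not adjacent, deleting both leaves three colours, so some proper triangulation has ears at both. The graph of non-adjacent pairs in $\Z/n$ is connected for $n\ge5$, and the proof is complete.
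\end{proof}

Lemmas~\ref{moves} and~\ref{conn} give the following.

\begin{prop}\label{const}
If $n$ is odd, the component $e(S)$ is the same for all $S\in\F_0$.
\end{prop}

\section{Functions without an absorbing pair}

\begin{prop}\label{factor}
Let $f\in\F_k$ be generic, with $k\ge1$. If $f$ has no absorbing pair, then $f=F\circ P$, where $P$ is a polynomial of degree $k+1$ and $F$ is a meromorphic function with finitely many tracts and no critical points.
\end{prop}

\begin{proof}
Fix a base point on the sphere and let $\Omega$ be its preimage. We call the elements of $\Omega$ sheets. Join the base point to the colours and the critical values by arcs that meet only at the base point. The monodromy of $f$ is then an ordered \emph{tuple} of permutations which generate a transitive group on $\Omega$. It consists of $k$ transpositions and of one permutation $\sigma_c$ for each colour $c$. The fixed points of $\sigma_c$ correspond to the regular points over $c$. Its other cycles are infinite and correspond to the tracts.

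By changing the arcs we can replace two adjacent entries $(y,z)$ of a tuple by $(yzy^{-1},y)$ or by $(z,z^{-1}yz)$.

Given a tuple, define equivalence relations $\approx_r$ on $\Omega$ as follows.
\begin{itemize}
\item $s\approx_0s'$ if each $\sigma_c$ fixes both sheets or neither.
\item $s\approx_{r+1}s'$ if $s\approx_rs'$ and $\sigma_c^{\epsilon}s\approx_r\sigma_c^{\epsilon}s'$ for all $c$ and $\epsilon=\pm1$.
\end{itemize}
Call a permutation $h$ \emph{$r$-trivial} if $hs\approx_rs$ for all $s$. These permutations form a group.

\emph{Step 1. Replacing $\sigma_c$ by $h\sigma_ch^{-1}$, with $h$ $r$-trivial, does not change $\approx_r$.}

The relation $\approx_0$ is unchanged, because $h$ preserves the set of fixed points of $\sigma_c$. If $r\ge1$, then $h^{-1}s\approx_rs$ implies $h\sigma_c^\epsilon h^{-1}s\approx_{r-1}\sigma_c^\epsilon s$ for all $s$. Hence $\approx_1,\dots,\approx_r$ are unchanged, one after another.

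\emph{Step 2. In every tuple of $f$, every transposition is $r$-trivial for all $r$.}

Let $\rho$ be a transposition of a tuple, exchanging $s$ and $s'$. Join its critical value to a colour $c$ through the base point, along the arcs of the system. The two lifts of this path from the critical point pass through $s$ and $s'$. If $\sigma_c$ fixed exactly one of these sheets, the lifts would be an absorbing pair. So $\rho$ is $0$-trivial.

Assume the claim for $r$, and fix $c$. The moves $(\rho,y)\leftrightarrow(\rho y\rho,\rho)$ keep $\rho$ and, by Step~1, keep $\approx_r$. Using them we place $\rho$ next to the entry of the colour $c$, on whichever side we choose. That entry is now $\sigma=\sigma_c$ or $\sigma=\rho\sigma_c\rho$. Apply one of the moves
\[
(\rho,\sigma)\to(\sigma,\sigma^{-1}\rho\sigma),\qquad
(\sigma,\rho)\to(\sigma\rho\sigma^{-1},\sigma).
\]
It does not change the entries of the colours, so it keeps $\approx_r$. By the inductive hypothesis the new transposition is $r$-trivial.

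This transposition equals $\sigma_c^\epsilon\rho\sigma_c^{-\epsilon}$, up to conjugation by the $r$-trivial permutation $\rho$. Both signs $\epsilon$ can be obtained. Therefore $\sigma_c^\epsilon s\approx_r\sigma_c^\epsilon s'$ for all $c$ and $\epsilon$, and $\rho$ is $(r+1)$-trivial.

\emph{Step 3.} Fix a tuple, and let $\approx$ be the intersection of all the $\approx_r$. The $\sigma_c$ permute its classes. By Step~2 the transpositions preserve each class. By transitivity, all classes have the same cardinality $d$.

We claim that $d$ is finite. Consider the sheets $s$ such that $\sigma_c^\epsilon s\not\approx_0s$ for some $c$ and $\epsilon$. They form a union of classes. Far out in the end between the tracts $j$ and $j+1$, every sheet is moved by $\sigma_{w_j}$ and $\sigma_{w_{j+1}}$ and by no other $\sigma_c$. So by (F3) this union is finite.

It is not empty. Otherwise all generators would preserve the classes of $\approx_0$, and all sheets would be moved by the same $\sigma_c$. But there are at least three colours, so not all ends have the same pair of colours. This proves the claim.

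The action on $\Omega/\!\approx$ defines a covering $F\colon S'\to\PP$ and a factorization $f=F\circ P$ with $P$ of degree $d$. The map $F$ is unramified over the critical values of $f$. A class consists either of fixed points of $\sigma_c$ or of sheets in infinite cycles. In the second case its own cycle is infinite, because classes are finite.

So $F$ has no critical points, and $P\colon\C\to S'$ is a proper holomorphic map. Then $S'$ is non-compact and has finite fundamental group, so it is simply connected. By Liouville's theorem $S'\cong\C$. Hence $P$ is a polynomial. It has the same critical points as $f$, so $d=k+1$.
\end{proof}

\section{Irreducible components and collisions of poles}

\subsection{Components of the spaces of functions}

Let $n$ be odd. Suppose that $d=k+1\ge2$ divides $n$ and that $w$ has period $n/d$. Then $n/d\ge3$, and therefore $k\le g$. Put $w'=(w_0,\dots,w_{n/d-1})$. For $F\in\F_0(w')$ let
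\[
\E(F)=\{F\circ P:\ P=\lambda^d+p_2\lambda^{d-2}+\dots+p_d\}\subset\F_k(w).
\]
With the normalization \eqref{schw}, every composition in Proposition~\ref{factor} has this form. If $\theta_F$ is the exponent of $F$, the exponent of $F\circ P$ is
\begin{equation}\label{comp}
\theta(\lambda)=\theta_F(P(\lambda))+O(\lambda^{-1/2}).
\end{equation}
All times are thus polynomials in $p_2,\dots,p_d$. For $2\le i\le d$, the time $t_{n-2i}$ equals $\frac n{2d}p_i$ plus a polynomial in $p_2,\dots,p_{i-1}$. So $\bt(\E(F))$ is the graph of a polynomial map on $\C^k$, and it is closed in $\C^g$.

By Proposition~\ref{dict} and the continuity of $\bt$, the set $\E(F)$ is closed in $\F_k$. It is open, because the deformations of Section~2.3 can be applied to $P$. So it is a component. Different $F$ give different components, since the critical points of $F\circ P$ determine $P$.

\begin{thm}\label{top}
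Let $n$ be odd and $k\ge1$. All components $e(S)$, $S\in\F_{k-1}$, coincide. We call this component principal. The other components of $\F_k$ are exactly the sets $\E(F)$.
\end{thm}

\begin{proof}
Every component contains a generic function. By Lemma~\ref{absorb} and Proposition~\ref{factor}, it is therefore either some $e(S)$ or some $\E(F)$.

It cannot be both. The surface $A_j(S)$ has an absorbing pair. On the surface of $F\circ P$, on the other hand, two arcs with the same image that start at a critical point are mapped by $P$ to a single arc. As $P$ is proper, they end both at tracts or both at finite points.

It remains to show that all $e(S)$ coincide. For $k=1$ this is Proposition~\ref{const}. Let $k\ge2$ and assume the theorem for $k-1$. By Lemma~\ref{emit}, it suffices to find in each component $\E(F)\subset\F_{k-1}$ a surface that can be grafted into the principal component of $\F_{k-1}$. The polynomials $P$ now have degree $k$.

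Take a tile $\Delta$ of $F$ with $r\ge3$ vertices, a point $p\in\Delta$, and $P=\lambda^k+p$. The region $P^{-1}(\Delta)$ contains the only critical point of $F\circ P$, and it has $kr$ vertices. Choose a chord of $\Delta$ that cuts off one vertex and leaves $p$ on the other side. Graft along one lift of this chord.

The new surface again has only one critical point. The component of the preimage of a hemisphere that contains this point has $kr-1$ vertices. If the new function were a composition $\tilde F\circ\tilde P$ with $\deg\tilde P=k$, then $\tilde P$ would be $\lambda^k$ plus a constant, and the number of vertices would be divisible by $k$. So the new surface lies in the principal component.
\end{proof}

\subsection{Proof of Theorem~\ref{strata}}

By Proposition~\ref{F0} and Lemma~\ref{conn}, $\F_0$ is not empty. It is infinite for $n\ge5$, since weights are unbounded, and it is a single point for $n=3$. Lemma~\ref{emit} shows that no $\F_k$ is empty.

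The analytic set $\Theta_k$ is the image of the $k$-dimensional manifold $\F_k$ under a holomorphic bijection. As $\F_k$ has a countable base, $\dim\Theta_k\le k$. In particular the closed analytic set $\Theta_0$ is discrete.

The image of a connected manifold under a holomorphic map into $\Theta_k$ lies in one irreducible component. For the image of a component of $\F_k$, this irreducible component has dimension $k$, by injectivity. The images cover $\Theta_k$, so every irreducible component arises in this way.

The sets $\bt(\E(F))$ are closed irreducible varieties of dimension $k$. Hence they are themselves irreducible components. They are disjoint from each other and from the image of the principal component. Theorem~\ref{top} now gives the result. \qed

\subsection{Proof of Theorem~\ref{main}}

The hypersurface $\Theta$ has pure dimension $g-1$, and the strata other than $\Theta_{g-1}$ have smaller dimension. So the irreducible components of $\Theta$ are the closures of those of $\Theta_{g-1}$. By (F2), $\partial_x\tau\ne0$ on $\Theta_{g-1}$, so the divisor of $\tau$ is reduced.

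For $k=g-1\ge1$, additional components require that $d=g$ divide $2g+3$. This forces $g=3$ and $w=(abc)^3$. There is one such $w$ up to M\"obius transformations, and one function $F$. It is a ratio of Airy functions, with $\theta_F(\mu)=\mu^{3/2}$. Formula \eqref{comp} reads
\[
(\lambda^3+p_2\lambda+p_3)^{3/2}
=\lambda^{9/2}+\tfrac32p_2\lambda^{5/2}+\tfrac32p_3\lambda^{3/2}
+\tfrac38p_2^2\lambda^{1/2}+O(\lambda^{-1/2}).
\]
So the additional component is $t_1=t_5^2/6$. It lies in $\Theta_2$, where $\partial_x\tau\ne0$, and hence it does not meet the principal component. \qed

\subsection{Proof of Corollary~\ref{cor}}

Let $g=2$. At the points of $\Theta_1$ we have $\partial_x\tau\neq0$, so $\Theta_1$ is locally a graph $x=a(t)$. It is connected by Theorem~\ref{top}. Hence any two poles are joined by analytic continuation.

At a point $(x_0,b)\in\Theta_0$ we have $\tau(x,b)=\kappa\xi^3+O(\xi^4)$, where $\xi=x-x_0$ and $\kappa\ne0$. In the times \eqref{theta} the KdV equation is $u_{t_3}=3uu_x+\frac14u_{xxx}$. Integrating it in $x$ gives
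\[
\tau\tau_{xt_3}-\tau_x\tau_{t_3}
=\tau^2\bigl(\tfrac32u^2+\tfrac14u_{xx}+C(t_3)\bigr)
\]
with an entire function $C$. At $t_3=b$ we have $u=-3\xi^{-2}+O(1)$, so the right side is $9\kappa^2\xi^2+O(\xi^3)$. The left side is $-3\kappa\xi^2\,\tau_{t_3}(x_0,b)+O(\xi^3)$. Thus $\tau_{t_3}(x_0,b)=-3\kappa$, and near this point $\Theta$ is the curve
\[
x-x_0=\bigl(3(t_3-b)\bigr)^{1/3}+\cdots .
\]
So each of the infinitely many points of $\Theta_0$ is a branch point of third order.

By \cite[Theorem~3.2 and Section~5.1]{DK}, any local solution of \eqref{pole} defines a linear system with constant Stokes data and with rows of orders $\pm3/4$ along $x=a(t)$. Its graph therefore lies in $\Theta_1$ for these data, and its complete continuation is the whole curve $\Theta$.

The special solution has $s_{\pm1}=s_{\pm2}=0$; see \cite{K,CV}. This means that
\[
(w_0,\dots,w_6)=(a,b,a,b,c,a,c).
\]
With three colours all cells are triangles. Adjacent triangles have opposite directions, so all weights are even.

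The triangle on the side $34$ has its third vertex at $0$, $2$ or $5$. The vertex $0$ is impossible, since it would cut off the quadrilateral $0123$, which has only two colours. If it is $2$, the remaining hexagon has only one vertex of colour $b$, namely $1$, and all its triangles must contain that vertex. The case of $5$ is the mirror image. So there are exactly two proper triangulations, with diagonals
\[
\{14,\,15,\,16,\,24\}\qquad\text{and}\qquad\{16,\,26,\,36,\,35\}.
\]
Each carries four arbitrary even non-negative weights. By Propositions~\ref{dict} and~\ref{F0}, these data enumerate the points of $\Theta_0$ without repetition. \qed

\begin{rem}
Complex conjugation exchanges the two families of collisions. Hence no collision has both $x$ and $t$ real, in agreement with \cite{CV}.
\end{rem}

\section{Open problems and perspectives}

Our method determines how the poles are connected, but not where the collisions lie. It remains open whether the special solution has a collision at a real value of $t$. The asymptotics of \cite{DK} suggest that it does not.

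For even $n$, which is the case related to the nonlinear Schr\"odinger hierarchy, the argument of Lemma~\ref{emit} leaves two families of surfaces instead of one. The exponent of formal monodromy is then an additional invariant, and the sequence $(abc)^2$ excluded in Lemma~\ref{conn} occurs. A classification of the components has to take both facts into account.

Finally, one may ask whether the Malgrange divisor of every Garnier system in at least two variables is irreducible, apart from components that come from pull-backs, like the one in Theorem~\ref{main}. This is a question about the connectedness of spaces of branched projective structures with fixed monodromy. We have answered it when the monodromy reduces to the Stokes data at one ramified singular point.

\end{document}
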